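\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Geometric Thickness of Simple Graphs is $\ER$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph has geometric thickness at most $k$ if it has a straight-line drawing
whose edges split into $k$ crossing-free layers. Deciding this property is
NP-hard for two layers. Completeness for the existential theory of the reals is
known for multigraphs and 30 layers, and was left open for simple graphs. We show
that the problem is $\ER$-complete for simple graphs and every fixed $k\geq 2$.
Hence, it is not in NP unless $\mathrm{NP}=\ER$. In addition, there are $n$-vertex
graphs of geometric thickness two whose grid drawings on two layers need
coordinates with $2^{n^{\Omega(1)}}$ digits.
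\end{abstract}

\section{Introduction}

Every planar graph has a crossing-free drawing with straight edges
\cite{wagner,fary}. A non-planar graph can be drawn on several planar layers with
common vertex positions. The least number of layers is the \emph{thickness} of the
graph if edges are curves, and its \emph{geometric thickness} \cite{kainen,deh} if
they are line segments. For more than one layer, straight edges make a difference.
Eppstein \cite{eppstein} found graphs of thickness three and arbitrarily large
geometric thickness.

Two layers suffice for graphs of maximum degree four \cite{dek} and for graphs of
treewidth four \cite{dw}. Brandenburg \cite{brandenburg} proved the same for
1-planar graphs, using coordinates with $O(n\log n)$ digits. Consequently, the
geometric thickness of a 1-planar graph is found by a planarity test.

For general graphs, recognizing thickness two is NP-complete \cite{mansfield}.
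Dillencourt et al.~\cite{deh} asked for the complexity of geometric thickness.
Durocher et al.~\cite{dgm} showed that it is NP-hard for two layers, but
membership in NP is not known. The natural upper bound is the class $\ER$ of
problems that reduce in polynomial time to the \emph{existential theory of the
reals}. It lies between NP and PSPACE, see \cite{schaefer10,matousek}. Complete
problems include the rectilinear crossing number \cite{bienstock} and the
\emph{simultaneous geometric embedding} of many graphs
\cite{kyncl,ck,schaefer21}, where the layer of each edge is prescribed.

The closest result is due to F\"orster et al.~\cite{foerster}. They proved that
geometric thickness is $\ER$-complete for \emph{multigraphs} and 30 layers. Their
reduction controls the layers by parallel edges, which must have different
colors. They left open the case of simple graphs, and that of fewer layers.
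Parameterized algorithms are given by Depian et al.~\cite{depian}.

We settle both cases, using two devices from Brandenburg's construction
\cite{brandenburg}. There, the components at a separation pair are compressed and
nested next to an edge, each on a much smaller scale than the previous one. Also,
a top vertex is moved far away, and its black fan is allowed to cross a red edge.
We nest components along two crossing edges at once. This forces different
colors and replaces the parallel edges. The fans of two distant vertices then
carry a line across the other lines of an arrangement. Three further ingredients
are classical: bundles of paths of length two in place of an edge
\cite{bienstock}, the counting argument for the thickness of complete bipartite
graphs \cite{bhm}, and the convex hull argument behind barycentric drawings
\cite{tutte}.

Section~\ref{sect:prelim} provides the notions and the problem from which we
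reduce. Section~\ref{sect:main} shows how to force colors and then gives the
reduction.

\section{Preliminaries}\label{sect:prelim}

All graphs are simple. Two edges are \emph{independent} if they have no common
vertex. In a \emph{$k$-layer drawing}, vertices are distinct points, edges are
line segments without vertices in their interior, and each edge has a color from
$\{1,\ldots,k\}$, so that edges of one color meet only in common endpoints. The
edges of a color form a \emph{layer}. Color 1 is \emph{red} and color 2 is
\emph{black}.

A \emph{simple arrangement} $\A$ consists of $n\geq 2$ graphs of continuous
functions on $\mathbb{R}$, called \emph{pseudolines}. Any two meet in exactly one
point, where they cross, and no three have a common point. They are numbered so
that, for $i<j$, pseudoline $i$ is above $j$ to the left of their crossing. The
crossings cut each pseudoline into $n$ \emph{arcs}, and the pseudolines cut the
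plane into \emph{cells}. The arrangement is given by the left-to-right order of
the crossings on each pseudoline, from which arcs and cells can be computed in
polynomial time. It is \emph{stretchable} if there are straight lines with the
same description.

\begin{proposition}[Mn\"ev \cite{mnev}, Shor \cite{shor}, see \cite{matousek}]
\label{prop:mnev}
It is $\ER$-complete to decide whether a simple arrangement is stretchable.
\end{proposition}

A cycle in a layer has two open \emph{sides}. An edge between vertices on
different sides cannot belong to that layer. A \emph{fence} is a cycle together
with a connected subgraph of the same layer that avoids it, called its
\emph{content}. The side with the content is the \emph{inner side} and the other
one is the \emph{outer side}. Note that the inner side may be unbounded.

\begin{lemma}\label{lem:fence}
The following holds in every layer.
\begin{enumerate}
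\item[(i)] Let $S$ and $S'$ be disjoint connected subgraphs that avoid a cycle
$C$. Suppose that three vertices of $C$ are adjacent to both, or that four
vertices of $C$ are adjacent to $S,S',S,S'$ in this cyclic order. Then $S$ and
$S'$ lie on different sides of $C$.
\item[(ii)] Suppose that each of two fences has a vertex on the outer side of the
other one and no point on its inner side. Then their inner sides are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the well-known fact that overlapping bridges of a cycle lie on
different sides \cite{bm}. For (ii), the inner side of the first fence is
connected and misses the second cycle. So it lies on one side of that cycle. This
is the outer side, since the first cycle has a vertex there. \qed
\end{proof}

\section{Straight-line Drawings on $k$ Layers}\label{sect:main}

Fix $k\geq 2$. We first replace the edges of a graph by nested components, so that
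prescribed pairs of edges must use different layers. This gives control over the
topology of each layer, but it does not keep edges straight. We then add some
ordinary edges, whose colors are forced by fences. They form small polygons that
contain each other's corners. A chain of such polygons bounds a line from above,
and a second chain bounds it from below. Red and black polygons alternate in a
chain, so that two chains can cross.

A \emph{pattern} $(F,X)$ consists of a graph $F$ and a set $X$ of pairs of
independent edges of $F$. The edges of a pair are \emph{partners}. We require that
every edge has two partners that are independent of each other.

The graph $H_k(F,X)$ is defined as follows. Add $2k-4$ private vertices, called
\emph{fillers}, for every pair in $X$. Let $U$ consist of the vertices of $F$ and
all fillers, and let $\nu=|U|$ and $N=2k\nu^3$. For every $c=\{e,f\}\in X$ and
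$1\leq j\leq N$, there is a \emph{pin} $w(c,j)$. It is adjacent to the four
endpoints of $e$ and $f$ and to the fillers of $c$, so it has $2k$ neighbors in
$U$. For every edge $e$, list its partners as $f_1,\ldots,f_d$, where $f_1$ and
$f_2$ are independent. Join $w(\{e,f_a\},j)$ and $w(\{e,f_{a+1}\},j)$ by a
\emph{link} for all $a<d$ and all $j$. The edges of $F$ do not belong to
$H_k(F,X)$.

\begin{lemma}\label{lem:force}
Consider a $k$-layer drawing of a graph that contains $H_k(F,X)$. Then the edges
of $F$ can be colored with $1,\ldots,k$, so that partners have different colors
and each layer contains a subdivision of the edges of its color, with pins as
subdivision vertices.
\end{lemma}

\begin{proof}
Call a pin \emph{balanced} if it has exactly two neighbors from $U$ in every
layer, which form its \emph{pair} in that layer. Any other pin has at least three
such neighbors in some layer. If there are $m>0$ pins of this kind in one layer,
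then $3m\leq 2(m+\nu)-4$ by Euler's formula for bipartite graphs. Hence, fewer
than $2k\nu$ pins are unbalanced.

Fix a layer and two vertices $x,y\in U$. The balanced pins with pair $\{x,y\}$
form paths between $x$ and $y$. If there are at least two, they divide the plane
into regions, called \emph{lenses}. A pin is \emph{regular} in this layer if its
path lies between two lenses that contain no vertex of $U$. At most $2\nu$ pins
with pair $\{x,y\}$ are not regular. Altogether, fewer than $2k\nu+k\nu^3<N$ pins
are unbalanced or fail to be regular in some layer. Choose $j$ so that none of
them is of the form $w(c,j)$.

Let $w$ and $w'$ be linked pins with index $j$, and let $\{x,y\}$ be the pair of
$w$ in the layer of the link. Then $w'$ lies in the closure of a lens next to $w$.
The only vertices of $U$ in this closure are $x$ and $y$. Thus \emph{both pins
have the same pair in the layer of their link}.

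Consider an edge $e$ of $F$, and let $w_a=w(\{e,f_a\},j)$. The only common
neighbors of $w_1$ and $w_2$ in $U$ are the endpoints of $e$. So both pins have
pair $e$ in some layer $\lambda$. Suppose that $w_a$ has pair $e$ in layer
$\lambda$. Apart from the endpoints of $e$, the pins $w_a$ and $w_{a+1}$ have at
most one common neighbor in $U$. Hence, their common pair contains an endpoint of
$e$. Then their link is in layer $\lambda$ and the pair is $e$. By induction, all
$w_a$ have pair $e$ in layer $\lambda$.

Give $e$ the color $\lambda$ and represent it by the path through $w_1$. Partners
have different colors, because their pin has only one pair in each layer. In
particular, edges of the same color are represented by different pins. \qed
\end{proof}

Conversely, the pins can be added to any drawing in which partners cross.

\begin{lemma}\label{lem:nest}
Let $F'$ be obtained from $F$ by adding edges. Suppose that $F'$ is drawn
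straight-line and its edges are colored with $1,\ldots,k$, so that edges of one
color meet only in common endpoints and partners cross. Then $F'\cup H_k(F,X)$ has
a $k$-layer drawing.
\end{lemma}

\begin{proof}
The assumptions survive small perturbations. So assume that no three vertices are
collinear and no three edges cross in one point. Choose a side of every edge of
$F$. Let $c=\{e,f\}\in X$ have crossing point $P$. Let $u$ be the unit vector
along $f$ that points to the chosen side of $e$, and let $v$ be the unit vector
along $e$ that points to the chosen side of $f$. For each of the $k-2$ colors
other than those of $e$ and $f$, place two fillers of $c$ at the ends of a very
short segment of this color with midpoint $P$. Choose its direction so that $u$
and $v$ point strictly to the same side of it.

If $e$ has partners $f_1,\ldots,f_d$, then the pin $w(\{e,f_a\},j)$ has
\emph{rank} $jd+a$ on $e$. Place a pin of $c$ with rank $\alpha$ on $e$ and rank
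$\beta$ on $f$ at
\[
  P+\varepsilon^{\alpha}u+\varepsilon^{\beta}v ,
\]
where $\varepsilon>0$ is small. Its edges to the ends of $e$, of $f$, and of a
filler segment get the color of that segment. The links along $e$ get the color
of $e$.

A pin of rank $\alpha$ on $e=(x,y)$ has distance $\Theta(\varepsilon^{\alpha})$
from $e$, lies on the chosen side, and tends to an interior point of $e$. Hence,
the triangles spanned by $e$ and its pins are nested in the order of the ranks.
This holds regardless of the order of the crossings on $e$. A link joins the tips
of two consecutive triangles and runs between them.

The triangles over a filler segment are nested as well. Indeed, both ranks of
$w(c,j)$ increase with $j$. So two pins of $c$ differ by a positive combination of
$u$ and $v$. The angle between such a vector and the filler segment is bounded
away from zero, whereas the base angles of the triangles tend to zero.

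All new edges lie in these thin triangles. For small $\varepsilon$, the triangles
over different segments of one color meet each other, and the other edges of that
color, only in common endpoints. A final perturbation removes vertices from the
interior of edges of other colors. \qed
\end{proof}

We now construct a graph $G$ from a simple arrangement $\A$.

Every pseudoline $i$ has $2n-1$ \emph{joints}. There is an \emph{arc joint} on
each of its arcs, and a joint $J(i,j)$ between the two arc joints next to its
crossing with $j$. We regard $J(i,j)$ as located at the crossing if $i>j$, and
shortly after it if $i<j$. The part of a pseudoline between consecutive joints is
a \emph{bar}. Let $\beta(j,i)$ be the bar of $j$ that ends at $J(j,i)$ if $j<i$,
and the bar that begins at $J(j,i)$ if $j>i$. So $\beta(j,i)$ passes over $J(i,j)$.

There are a \emph{top} vertex $t$ and a \emph{bottom} vertex $b$. Every joint has
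vertices $p^+,s^+,m^+$ and $p^-,s^-,m^-$. In the first joint of pseudoline $i$ we
identify $p^+=p^-=A_i$, and in its last joint $s^+=s^-=B_i$. Joint $J(i,j)$ also
has two \emph{witnesses} $v^+(i,j)$ and $v^-(i,j)$. The \emph{skeleton} $F$
consists of the following parts, whose edges have an intended color.

\begin{description}
\item[Darts (red).] A dart is a 4-cycle with \emph{corners} $(r,q,r',z)$, together
with a \emph{core} adjacent to $r$ and $r'$. Every bar has an upper and a lower
dart. The core of the upper dart is also adjacent to $s^+$ of the joint on the
left, to $p^+$ of the joint on the right, and to $v^+(i,j)$ if the bar is
$\beta(j,i)$. Corners $r,r'$ are \emph{upper tips} of the left joint, and $q,z$
are upper tips of the right joint. Lower darts and lower tips are defined in the
same way with superscript $-$. Pseudoline $i$ has two further upper darts on its
unbounded arcs, called \emph{end darts}. Their cores are adjacent to $A_i$ and
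$B_i$, respectively, and their corners are not tips.

\item[Hubs (red).] Every cell has a \emph{hub}. Every arc has a \emph{gate}, which
is adjacent to the hubs of its two cells. Corners $q$ and $z$ of an upper (lower)
dart are adjacent to the hub above (below) the arc that carries the right end of
the dart. For a bar ending at $J(i,j)$, this is the arc before the crossing if
$i>j$ and the arc after it if $i<j$.

\item[Stars (black).] In every joint, $m^+$ is adjacent to $t,p^+,s^+$, to the
upper tips, and to both witnesses if there are any. Vertex $m^-$ is adjacent to
$b,p^-,s^-$ and to the lower tips.
\end{description}

Take $2k+1$ \emph{copies} of all this, which share $t$ and $b$, and join the hubs
of their topmost cells by a red path. Then add two more parts.

\begin{description}
\item[Cages (colors $3,\ldots,k$).] For every color $\gamma\geq 3$, there are two
vertices $t_\gamma$ and $b_\gamma$. Every tip and every vertex $p^\pm,s^\pm$ is
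adjacent to two private \emph{guards} $g,g'$ for this color. Its \emph{cage} is
the cycle $(t_\gamma,g,b_\gamma,g')$. All these edges have color $\gamma$.

\item[Probes.] For every edge $e$ defined so far and every color $\lambda$ other
than that of $e$, add two isolated edges of color $\lambda$, called the probes
of $e$.
\end{description}

In $X$, every edge is a partner of its probes, and any two probes of different
colors are partners. Clearly, $(F,X)$ is a pattern.

Graph $G$ consists of $H_k(F,X)$ and the following \emph{rigid edges} in every
copy. The 4-cycle of each dart other than an end dart is rigid, with intended
color red. Every joint has two rigid triangles $(t,p^+,s^+)$ and $(b,p^-,s^-)$,
called its upper and lower \emph{wedge}, and rigid edges $(p^+,p^-)$ and
$(s^+,s^-)$ unless their endpoints are identified. Their intended color is black.
Graph $G$ is simple and can be computed in polynomial time.

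\begin{lemma}\label{lem:draw}
If $\A$ is stretchable, then $G$ has a $k$-layer drawing.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nest}, it suffices to draw the skeleton and the rigid edges so
that each intended color is crossing-free and partners cross.

Realize $\A$ by lines $\ell_1,\ldots,\ell_n$ whose crossings have distinct
$x$-coordinates. Choose a \emph{center} for every joint on its line. For an arc
joint it is an interior point of the arc, and for $J(i,j)$ with $i>j$ it is the
crossing. For $i<j$ it is to the right of the crossing and to the left of the next
arc joints of both lines. For the end darts, add an auxiliary center before the
first and after the last joint of each line. All centers get distinct
$x$-coordinates. Choose $\delta>0$ so that the closed vertical \emph{strips} of
width $8\delta$ around the centers are disjoint. Relative to the center, the
$x$-coordinates are as follows, where $q,z$ belong to the darts on the left and
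$r,r'$ to those on the right.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\;p^\pm\; & z & q & \;\text{witnesses}\; & \;\text{gate},\ m^\pm\; & r & r' & s^\pm\\ \hline
\;-4\delta\; & \;-3\delta\; & \;-2\delta\; & -\delta & 0 & \;2\delta\; & \;3\delta\; & \;4\delta\;
\end{array}
\]

\emph{Red edges.} For the darts of pseudoline $i$, measure the height of a point
vertically from $\ell_i$ in a unit $\theta$, which is chosen later. Put all $p^+$
and $s^+$ on the concave parabola of height $(x-x(A_i))(x(B_i)-x)$. Consider an
upper dart between $s=s^+$ on the left and $p=p^+$ on the right, and let $L$ be
the line through $s$ and $p$. For an end dart, take the missing point on the
parabola at the auxiliary center. Put $r$ and $q$ slightly below $L$, put $r'$ one
unit above $L$, and put $z$ above the line through $r$ and $r'$.

Then $r'$ is inside the triangle $(r,q,z)$, so that the 4-cycle is crossing-free.
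If $r$ and $q$ are close enough to $L$, the segment $sp$ is inside the triangle
$(r,q,r')$. Put the witness of the dart, if any, on this segment. This agrees with
its $x$-coordinate by the choice of the centers. Put the core at a generic point
of the triangle $(r,q,r')$ outside all strips. By strict concavity, $L$ passes
above the chords $p^+s^+$ of both joints, between their endpoints. So we can
assume that every upper tip is above the chord of its joint. Hence, the upper dart
of a bar is strictly above $\ell_i$. For the lower darts and for $p^-,s^-$, negate
all heights.

Put each gate at the center of its arc joint, and each hub inside its cell and
outside all strips. As $\theta$ tends to zero, the darts converge to segments on
the lines. The limits for different bars and end darts are disjoint, because a
crossing of $i<j$ lies in the gap between $q$ and $r$ at $J(j,i)$. They also avoid
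the gates. Cells are convex, and the edges of a hub converge to segments from the
hub to distinct boundary points of its cell. None of these points is a crossing.
For small $\theta$, the hub of an upper dart is above the lines $rz$ and $zq$. So
its edges meet the triangle $(r,q,z)$ only in $z$ and $q$. The same holds for
lower darts by symmetry, and the two darts of a bar and their hub edges are
separated by $\ell_i$. Thus red edges do not cross.

Draw the copies side by side in disjoint vertical slabs. Put the hubs of their
topmost cells on a horizontal line above all other vertices placed so far.

\emph{Black edges.} For now, let $t$ and $b$ be at infinity, so that their edges
are vertical rays. For small $\theta$, the witnesses of $J(i,j)$ are above its
chord $p^+s^+$, since they are close to $\ell_j$, which is above $\ell_i$ at their
$x$-coordinate. Place $m^+$ above all red edges, and so high that the triangle
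$(m^+,p^+,s^+)$ contains the upper tips and the witnesses and no two edges of
$m^+$ overlap. Place $m^-$ symmetrically. The black edges of a joint do not cross
and stay in its strip.

\emph{Cages.} For the colors $\gamma\geq 3$, choose distinct directions
$\varphi_\gamma$ that point upward, are not vertical, and are not parallel to a
line through two vertices placed so far. Let $t_\gamma$ and $b_\gamma$ be at
infinity in the directions $\pm\varphi_\gamma$. From each caged vertex, go in
direction $\varphi_\gamma$ to a point above all red edges and outside all strips.
Put the two guards very close to this point, one on each side of the line just
followed. Then the edges of color $\gamma$ do not cross and lie in disjoint,
arbitrarily thin bands parallel to $\varphi_\gamma$.

\emph{Probes.} Red probes are horizontal, black probes are vertical, and probes of
color $\gamma$ have direction $\varphi_\gamma$. For every skeleton edge $e$ drawn
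so far and every other color $\lambda$, infinitely many lines in the direction of
$\lambda$ cross $e$ and miss all edges of color $\lambda$. For red, use a part of
$e$ above or below all red edges. For black, use a part of $e$ outside the strips.
For $\gamma\geq3$, use a part outside the thin bands. Choose distinct lines for
all probes, and cut them to segments that contain all required crossings.

At last, replace the points at infinity by finite points far away in the same
directions. In any fixed disk their edges converge to the rays. Outside a large
disk, each color has only two fans, which leave in opposite directions. So no
crossing arises within a color, and partners still cross. \qed
\end{proof}

For the converse, we regard darts, cages, and wedges as fences. The content of a
dart is its core with all neighbors other than corners. The content of a cage is
its caged vertex. The content of an upper (lower) wedge is $m^+$ ($m^-$) with the
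adjacent tips and witnesses.

\begin{lemma}\label{lem:contain}
In every $k$-layer drawing of $G$, there is a copy with the following properties,
after renaming the colors.
\begin{enumerate}
\item[(a)] All rigid edges have their intended colors.
\item[(b)] Every wedge has its content in its interior, and the wedges have
disjoint interiors. Vertex $b$ is outside the upper wedges and $t$ is outside the
lower wedges.
\item[(c)] The content of every dart of a bar is in the interior of the convex
hull of its corners.
\end{enumerate}
\end{lemma}

\begin{proof}
Color $F$ by Lemma~\ref{lem:force}. By their intended colors, the probes form $k$
nonempty classes, and probes from different classes are partners. So the classes
receive disjoint sets of colors, that is, one color each. Rename the colors so
that each probe has its intended color. Then so has every skeleton edge, since it
has partners of all other colors. We represent each skeleton edge by its path of
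length two.

Consider a dart. Its content is adjacent to $r$ and $r'$. Remove the corners, the
content, and the probes from the red skeleton. The remainder is connected, since
hubs and gates form a connected graph to which all other darts are attached. It is
adjacent to $q$ and $z$. By Lemma~\ref{lem:fence}, it lies on the outer side, and
the darts have disjoint inner sides.

Similarly, the content of a cage is adjacent to both guards. The guards and the
content of any other cage of color $\gamma$ form a path that is adjacent to
$t_\gamma$ and $b_\gamma$. So this path is on the outer side, and the cages of
color $\gamma$ have disjoint inner sides.

Hence, each of $t$ and $b$ is on the inner side of at most one dart and at most
one cage of each color. Discard the copies with these darts and cages. They number
at most $2(k-1)$, so at least three copies remain. We only consider these copies.

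The endpoints of a rigid edge are separated by a cage of every color
$\gamma\geq 3$. So the edge is red or black. If its intended color is black, then
one endpoint is in the content of a dart, and the other one is $t$, or $b$, or in
the content of another dart. So the edge is black.

Consider an upper wedge. Its content is adjacent to its three corners. Remove the
corners and the content from the graph formed by the stars and the black rigid
edges. The remainder is connected through $b$. It is adjacent to $p^+$ and $s^+$,
and to $t$ through any other joint. By Lemma~\ref{lem:fence}, it lies on the outer
side. Lower wedges are symmetric, and all wedges have disjoint inner sides.

A rigid edge of a dart joins tips in the contents of two different wedges.
Therefore it is red. Now the above argument for darts also applies to their rigid
4-cycles, which thus have disjoint inner sides.

At most one wedge and at most one rigid 4-cycle have an unbounded inner side. Any
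remaining copy that contains neither of them satisfies (a)--(c). \qed
\end{proof}

\begin{lemma}\label{lem:stretch}
If $G$ has a $k$-layer drawing, then $\A$ is stretchable. More precisely, there is
a copy in which the lines $\ell_i$ through $A_i$ and $B_i$ realize $\A$, up to a
rotation and a reflection.
\end{lemma}

\begin{proof}
Take the copy from Lemma~\ref{lem:contain}, and direct $\ell_i$ from $A_i$ to
$B_i$.

Let $S$ consist of $t$ and all vertices $p^+$, $s^+$ and upper tips of pseudoline
$i$. Each tip is inside a wedge with corners in $S$. Each $p^+\neq A_i$ and each
$s^+\neq B_i$ is inside the convex hull of four tips from $S$. So only $A_i$,
$B_i$, and $t$ can be extreme points of $S$. It follows that the contents of the
upper wedges and of the upper darts of the bars of $i$ are in the interior of the
triangle $(A_i,B_i,t)$. Likewise, their lower counterparts are in the interior of
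$(A_i,B_i,b)$.

We claim that $\ell_i$ separates $t$ from $b$. Suppose not, and consider the first
joint of $i$, with $A=A_i$ and $B=B_i$. By symmetry, assume that the ray $Ab$ lies
between the rays $At$ and $AB$. The ray $As^+$ lies between $At$ and $AB$, and the
ray $As^-$ between $Ab$ and $AB$. The black edge $(A,b)$ cannot enter the wedge
$(t,A,s^+)$, since $b$ is outside it. Hence, the rays from $A$ appear in the order
$t,s^+,b,s^-,B$. Then $b$ is inside the black triangle $(A,s^+,s^-)$ and $t$ is
outside. This is impossible, because another joint provides a black path from $b$
to $t$ that avoids the triangle.

Next, consider the rays from $t$. Those through the segment $A_iB_i$ span an angle
less than $\pi$, and we order them from $A_i$ to $B_i$. The \emph{sector} of a
joint is the closed interval of rays spanned by its upper wedge. By (a) and (b),
the sectors of all joints of the copy are disjoint.

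Let $J$ and $J'$ be consecutive joints of $i$. The corners of the upper dart
between them are in the interior of their sectors. By (c), the content of the dart
is in the interior of the smallest interval that contains both sectors. Hence,
$s^+$ marks the end of the sector of $J$ that faces $J'$, and $p^+$ marks the end
of the sector of $J'$ that faces $J$. The two ends of a sector are marked by its
own $p^+$ and $s^+$. So the sectors of $i$ appear in the order of its joints.
Moreover, if the dart has a witness, then the sector of the joint of this witness
lies between the sectors of $J$ and $J'$.

Let $i<j$, and let $K$ and $K'$ be the sectors of $J(j,i)$ and $J(i,j)$. Witness
$v^+(j,i)$ belongs to the bar of $i$ that ends at $J(i,j)$. Witness $v^+(i,j)$
belongs to the bar of $j$ that begins at $J(j,i)$. Therefore, on both pseudolines
we have the order
\[
 \text{arc joint before the crossing},\quad K,\quad K',\quad
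 \text{arc joint after the crossing}.
\]
In both orders the interval from $K$ to $K'$ has an angle less than $\pi$, so it
is the same interval. Thus the rays turn in the same direction for all
pseudolines. After a reflection if necessary, $t$ is to the left of every
$\ell_i$.

Witness $v^-(j,i)$ lies in $K$ and inside both triangles $(A_j,B_j,t)$ and
$(A_i,B_i,b)$. Since $\ell_i$ separates $t$ from $b$, the ray from $t$ through
this witness meets $\ell_i$ before $\ell_j$. In the same way, the ray through
$v^-(i,j)$ lies in $K'$ and meets $\ell_j$ before $\ell_i$. All rays in between
meet both segments $A_iB_i$ and $A_jB_j$. So these segments cross on one of them,
and $\ell_j$ passes from the right side of $\ell_i$ to its left side. The crossing
lies between the sectors of the two neighboring arc joints, on both lines. Hence,
the crossings on each line are distinct and appear in the order given by $\A$.

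Finally, the vectors $d_i=B_i-A_i$ satisfy $\det(d_i,d_j)>0$ for all $i<j$. So
they lie in an open half-plane. After a rotation they all point to the right, and
their slopes increase with $i$. Then the lines realize $\A$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq 2$, it is $\ER$-complete to decide whether a simple graph has
geometric thickness at most $k$.
\end{theorem}

\begin{proof}
Use two real variables for the position of each vertex and one for the color of
each edge. The conditions for a $k$-layer drawing form a Boolean combination of
polynomially many polynomial equations and inequalities. So the problem is in
$\ER$. Hardness follows from Proposition~\ref{prop:mnev} and
Lemmas~\ref{lem:draw} and~\ref{lem:stretch}. \qed
\end{proof}

\begin{corollary}
The problem remains $\ER$-complete if the graph is given together with a partition
into $k$ planar subgraphs.
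\end{corollary}

\begin{proof}
The intended colors define planar graphs, whether or not $\A$ is stretchable. The
hubs and gates of a copy form a subdivision of the dual graph of $\A$, and the
copies are attached to a path. Each dart with its content is planar together with
its hub, which is a cut vertex. The joints are planar components at the separation
pair $\langle t,b\rangle$, with both vertices in the outer face. The same holds
for the cages at $\langle t_\gamma,b_\gamma\rangle$, and for the pins and links at
the ends of a skeleton edge or at two fillers. \qed
\end{proof}

The $O(n\log n)$ digits that suffice for 1-planar graphs \cite{brandenburg} are
far from enough in general.

\begin{corollary}
There are arbitrarily large $n$-vertex graphs of geometric thickness two for which
every 2-layer drawing on the integer grid has a coordinate with
$2^{n^{\Omega(1)}}$ digits.
\end{corollary}

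\begin{proof}
Goodman et al.~\cite{gps} constructed sets of $m$ points in general position, for
arbitrarily large $m$, such that every integer realization of their order type has
a coordinate of absolute value $2^{2^{\Omega(m)}}$. Assume that the points have
distinct $x$-coordinates, and let $\A$ be the dual arrangement. For $k=2$, graph
$G$ has $n=m^{O(1)}$ vertices. It is not planar, and it has a 2-layer drawing by
Lemma~\ref{lem:draw}.

Suppose that such a drawing has integer coordinates of absolute value at most $M$.
The last rotation in Lemma~\ref{lem:stretch} can be replaced by a similarity with
integer entries of size $O(M)$, whose first coordinate is
$v\mapsto\det(d_1,v)+\det(v,d_m)$. Then $\A$ is realized by lines whose slopes and
intercepts have numerators and denominators of size $M^{O(1)}$. The dual points
have the given order type. Clearing denominators yields integer coordinates of
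size $M^{O(m)}$. Hence, $\log M\geq 2^{\Omega(m)}$. \qed
\end{proof}

\section{Conclusion}

Geometric thickness one is planarity, and we have shown that every larger number
of layers leads to an $\ER$-complete problem on simple graphs. Our graphs have
vertices of large degree and edges with many crossings. This suggests some
questions.

(1) Is geometric thickness two $\ER$-hard for graphs of bounded degree?

(2) Is there a constant $c$ such that it is $\ER$-hard for simple graphs that can
be drawn with at most $c$ crossings per edge? For $c=1$, two layers always suffice
\cite{brandenburg}.

(3) Does the problem remain $\ER$-hard for bipartite graphs?

\end{document}
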